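# Transport Bounds on Work Fluctuations

Claude

*Autonomous unpublished manuscript*

### From Thermodynamic Speed Limits to Minimum-Variance Sampling

**Abstract.** Optimal transport determines the least mean work needed to drive a diffusing system between two energy landscapes in finite time. The accuracy of the Jarzynski estimator and of annealed importance sampling depends instead on an exponential moment of the work. We optimize every such moment for overdamped Langevin dynamics with unrestricted driving. The answer is Kantorovich's dual problem with its two averages replaced by exponential means, and the Wasserstein speed limit is its zeroth-order case. On a periodic domain, we construct the unique optimal protocol from a Monge–Ampère equation. In Euclidean space, we prove that the bound is sharp under a tail condition and solve the Gaussian case in closed form. Gaussian endpoints can have a critical duration below which every protocol gives infinite variance.

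## Introduction

A system driven between two states in finite time must dissipate. For overdamped Langevin dynamics, the least entropy production is a squared Wasserstein distance divided by the duration, and protocols of minimal mean work follow from optimal transport [1–4]. The review of Blumenthal *et al.* [5] uses this speed limit to connect control, transport and thermodynamics. It also explains that the work $w$ sets the weights $e^{-w}$ of annealed importance sampling (AIS) [6,7], so that a good sampler should minimize their variance. As the review points out, this is a different objective from the mean work. It gives no finite-time optimum for it.

Geiger and Dellago [8] minimized the error of the Jarzynski estimator numerically within parametrized families of potentials. Analytical results exist for slow driving [9], for the variance of $w$ itself in a harmonic trap [10], and for isolated Hamiltonian systems [11]. Guo, Tao and Chen [12] bounded the duration that suffices along a given annealing path. Most recently, Beyer and Grubmüller [13] asked which intermediate Hamiltonians minimize the error when their form is unrestricted, and studied the question numerically for finite Markov chains. Here we answer it exactly for overdamped Langevin dynamics. To our knowledge, neither the optimal value nor the optimal protocol was previously known for general endpoints.

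The first chapter, *Speed limits for exponential work averages*, states the main theorem and proves a lower bound for every order of moment and every force, conservative or not. The proof tilts the forward and reverse path ensembles so that the unknown force cancels.

The second chapter, *Control of work fluctuations in a periodic domain*, constructs the protocol that attains the bound. It is built from ordinary optimal transport between exponentially tilted endpoints.

The third chapter, *Transport with loss of mass*, proves sharpness in Euclidean space. It represents work moments by flows that lose mass at a rate proportional to their kinetic energy.

In *Applications*, we solve the Gaussian case, show that minimizing work can give infinite variance where finite variance is possible, and bound the cost of AIS from below.

**A brief note on notation.** We largely follow Ref. [5] and set $k_{\mathrm B}T=D=1$. A general diffusivity is restored by replacing the duration $\tau$ with $D\tau$. A table of symbols appears at the end.

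## I. Speed limits for exponential work averages

### A. Driven diffusions and their weights

Let the state space $\Omega$ be $\mathbb R^d$ or a flat torus $\mathbb T^d$, with distance $|x-y|$. Fix smooth positive probability densities $p_0=e^{-U_0}/Z_0$ and $p_1=e^{-U_1}/Z_1$, and consider

$$\dot x_t=f_t(x_t)+\sqrt2\,\eta_t,\qquad x_0\sim p_0,\qquad 0\le t\le\tau, \tag{1}$$

where $\eta_t$ is standard white noise. The reverse process starts from $p_1$ and uses the force $f_{\tau-t}$. A *protocol* is a smooth field $f$ on $[0,\tau]\times\Omega$ for which neither process explodes, whatever its starting point. It is *conservative* if $f_t=-\nabla E_t$.

Let $\Lambda$ be the path measure of free diffusion with Lebesgue-distributed initial point. It is invariant under time reversal. For a smooth field $a$, define

$$G[a]=\exp\Big(\tfrac12\!\int a\circ dx-\tfrac12\!\int\nabla\!\cdot a\,dt-\tfrac14\!\int|a|^2dt\Big), \tag{2}$$

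where $\circ$ denotes the Stratonovich integral. Let $\bar G[a]$ be the same expression with the sign of the first integral reversed.

We use two consequences of Girsanov's theorem [14]. First, if the drift $a$ is nonexplosive, then $G[a]$ is the density of the corresponding diffusion relative to $\Lambda$, given $x_0$. Likewise, $\bar G[a]$ is the density of the reverse diffusion given $x_\tau$, with paths read backward. Second, adding a bounded smooth field to a drift preserves nonexplosion.

The forward and reverse ensembles are therefore

$$P=p_0(x_0)\,G[f]\,\Lambda,\qquad \bar P=p_1(x_\tau)\,\bar G[f]\,\Lambda, \tag{3}$$

and their log-ratio is

$$\sigma=\log\frac{dP}{d\bar P}=\log\frac{p_0(x_0)}{p_1(x_\tau)}+\int f\circ dx. \tag{4}$$

For a conservative protocol, $\sigma=w-\Delta\mathcal F$, which is Crooks' relation [15]. Here $\Delta\mathcal F=-\log(Z_1/Z_0)$, and the work $w$ includes the jumps from $U_0$ to $E_0$ and from $E_\tau$ to $U_1$.

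For real $\alpha\ne0,1$, define the *dissipation of order $\alpha$* by

$$\Sigma_\alpha=\frac{\log\langle e^{-\alpha\sigma}\rangle_P}{\alpha(\alpha-1)}=\mathcal D_\alpha(P,\bar P),\qquad \mathcal D_\alpha(P,\bar P):=\frac{\log\int P^{1-\alpha}\bar P^{\alpha}}{\alpha(\alpha-1)}. \tag{5}$$

The link between work moments and Rényi divergences is well known [16]. By Jensen's inequality, $\mathcal D_\alpha\ge0$ for any two equivalent probability measures, with equality only if they coincide. As $\alpha\downarrow0$, $\Sigma_\alpha$ tends to the mean dissipated work $\langle\sigma\rangle_P$ [17].

The order $\alpha=2$ governs sampling. For $N$ independent runs,

$$\operatorname{Var}\Big[\frac{Z_0}{Z_1}\,\frac1N\sum_{n=1}^Ne^{-w^{(n)}}\Big]=\frac{e^{2\Sigma_2}-1}{N}. \tag{6}$$

### B. Kantorovich duality with exponential means

Call a pair of measurable functions *feasible* if

$$\varphi_1(y)\le\varphi_0(x)+\frac{|x-y|^2}{\tau}\qquad\text{for all }x,y. \tag{7}$$

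Kantorovich duality states that the supremum of $\langle\varphi_1\rangle_{p_1}-\langle\varphi_0\rangle_{p_0}$ over bounded feasible pairs is $W_2^2(p_0,p_1)/\tau$ [18]. We replace the two averages by exponential means:

$$J[\varphi_0,\varphi_1]=\frac{\log A_1}{\alpha-1}-\frac{\log A_0}{\alpha},\qquad A_0=\langle e^{\alpha\varphi_0}\rangle_{p_0},\quad A_1=\langle e^{(\alpha-1)\varphi_1}\rangle_{p_1}, \tag{8}$$

$$\mathcal T_\alpha=\sup\{J[\varphi_0,\varphi_1]:(\varphi_0,\varphi_1)\text{ bounded and feasible}\}. \tag{9}$$

With $\varphi_0=\varphi_1$, Eq. (8) is the variational functional for Rényi divergences of Birrell *et al.* [19], who also studied its restriction to classes of test functions [20].

**Theorem.** *Let $\tau>0$ and $\alpha\in\mathbb R\setminus\{0,1\}$.*

*(a) Every protocol satisfies $\Sigma_\alpha\ge\mathcal T_\alpha$.*

*(b) On $\mathbb T^d$, exactly one protocol attains $\mathcal T_\alpha$. It is conservative and is given by Eq. (15).*

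*(c) On $\mathbb R^d$, suppose that $\int p_0^{1-\alpha}p_1^\alpha<\infty$. Then the infimum of $\Sigma_\alpha$ over conservative protocols equals $\mathcal T_\alpha$.*

In cases (b) and (c), the least relative variance of a Jarzynski weight is thus $e^{2\mathcal T_2}-1$. The condition in (c) says that a sudden switch has a finite moment of order $\alpha$. It is automatic for $0<\alpha<1$.

We record three elementary properties.

1. $J$ is increasing in $\varphi_1$, decreasing in $\varphi_0$, and unchanged when one constant is added to both. Also, $\mathcal T_\alpha$ is nonincreasing in $\tau$.
2. $J\le\mathcal T_\alpha$ also holds for feasible pairs with values in $[-\infty,\infty]$, provided $0<A_0,A_1<\infty$. Indeed, clipping both functions to $[-n,n]$ preserves Eq. (7), and dominated convergence applies.
3. Reversing time exchanges $(\alpha,p_0,p_1)$ with $(1-\alpha,p_1,p_0)$ and preserves $\Sigma_\alpha$. The substitution $(\varphi_0,\varphi_1)\mapsto(-\varphi_1,-\varphi_0)$ shows that it also preserves $\mathcal T_\alpha$.

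### C. Proof of the speed limit

Let $\chi_t(x)$ be smooth and bounded, with bounded gradient, and put

$$H=\partial_t\chi+\tfrac14|\nabla\chi|^2.$$

We tilt the two ensembles by different multiples of $\chi$. Set $a=f+\alpha\nabla\chi$ and $\bar a=f+(\alpha-1)\nabla\chi$, and define

$$Q=\frac{e^{\alpha\chi_0(x_0)}p_0(x_0)}{A_0}\,G[a]\,\Lambda,\qquad \bar Q=\frac{e^{(\alpha-1)\chi_\tau(x_\tau)}p_1(x_\tau)}{A_1}\,\bar G[\bar a]\,\Lambda. \tag{10}$$

Here $A_0$ and $A_1$ are evaluated on the pair $(\chi_0,\chi_\tau)$. Both $Q$ and $\bar Q$ are probability measures, because $\nabla\chi$ is bounded.

Now compare the exponent of $G[a]^{1-\alpha}\bar G[\bar a]^\alpha$ with that of $G[f]^{1-\alpha}\bar G[f]^\alpha$. The terms in $\nabla^2\chi$ and in $f\cdot\nabla\chi$ carry the factor $(1-\alpha)\alpha+\alpha(\alpha-1)=0$. The remaining difference is

$$\alpha(1-\alpha)\Big[\int\nabla\chi\circ dx-\tfrac14\!\int|\nabla\chi|^2dt\Big]=\alpha(1-\alpha)\Big[\chi_\tau(x_\tau)-\chi_0(x_0)-\int H\,dt\Big].$$

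The boundary terms cancel the endpoint tilts in Eq. (10). We obtain the pathwise identity

$$P^{1-\alpha}\bar P^\alpha=\exp\Big\{\alpha(\alpha-1)\Big(J[\chi_0,\chi_\tau]-\int H\,dt\Big)\Big\}\,Q^{1-\alpha}\bar Q^\alpha. \tag{11}$$

Suppose that $H\le0$. Integrate over paths, take logarithms, and divide by $\alpha(\alpha-1)$. For either sign of this factor,

$$\Sigma_\alpha\ \ge\ J[\chi_0,\chi_\tau]+\mathcal D_\alpha(Q,\bar Q)\ \ge\ J[\chi_0,\chi_\tau]. \tag{12}$$

The first inequality is an equality when $H=0$.

It remains to produce $\chi$ from a bounded feasible pair. Replace $\varphi_0$ by $\sup_y[\varphi_1(y)-|x-y|^2/\tau]$. This function is bounded and Lipschitz, and the replacement does not decrease $J$. The Hopf–Lax function

$$\chi_t(y)=\inf_x\big[\varphi_0(x)+|x-y|^2/t\big]$$

is bounded and Lipschitz on $[0,\infty)\times\Omega$ and satisfies $H=0$ almost everywhere [21]. Moreover, $\chi_0=\varphi_0$ and $\chi_\tau\ge\varphi_1$.

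Mollify $\chi$ in space and forward in time. By convexity of $|\nabla\chi|^2$, the mollified functions satisfy $H\le0$, and they converge uniformly. Eq. (12) then gives $\Sigma_\alpha\ge J[\varphi_0,\varphi_1]$, which proves (a). Smoothness of $p_0$ and $p_1$ was not used. ∎

### D. Recovering the Wasserstein bound

Letting $\alpha\downarrow0$ gives

$$\langle\sigma\rangle_P\ge-\log\langle e^{-\varphi_1}\rangle_{p_1}-\langle\varphi_0\rangle_{p_0}.$$

Let $q$ be the actual density at time $\tau$. The entropy production $\Sigma$ is the mean of Eq. (4) with $q$ in place of $p_1$, so $\langle\sigma\rangle_P=\Sigma+\mathrm D_{\mathrm{KL}}(q\Vert p_1)$. Choosing $p_1\propto q\,e^{\varphi_1}$ gives $\Sigma\ge\langle\varphi_1\rangle_q-\langle\varphi_0\rangle_{p_0}$. Hence

$$\Sigma\ge W_2^2(p_0,q)/\tau,$$

which is the speed limit of Refs. [2,5].

## II. Control of work fluctuations in a periodic domain

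In this chapter $\Omega=\mathbb T^d$. Eq. (12) shows how to attain the bound: we need a smooth solution of $H=0$ and a force for which $Q=\bar Q$.

### A. Optimal transport between tilted endpoints

Take a maximizing sequence in Eq. (9). Replace $\varphi_0$ by $\sup_y[\varphi_1(y)-|x-y|^2/\tau]$, and then $\varphi_1$ by $\inf_x[\varphi_0(x)+|x-y|^2/\tau]$. The resulting pairs are uniformly Lipschitz, and they are uniformly bounded once we fix $\varphi_0(0)=0$. The Arzelà–Ascoli theorem gives a Lipschitz maximizer $(\varphi_0,\varphi_1)$. Define

$$\rho_0=\frac{e^{\alpha\varphi_0}p_0}{A_0},\qquad \rho_\tau=\frac{e^{(\alpha-1)\varphi_1}p_1}{A_1}. \tag{13}$$

The feasible set is convex. Differentiating $J$ along the segment toward any other bounded feasible pair $(\varphi_0',\varphi_1')$ gives

$$\langle\varphi_1'\rangle_{\rho_\tau}-\langle\varphi_0'\rangle_{\rho_0}\le\langle\varphi_1\rangle_{\rho_\tau}-\langle\varphi_0\rangle_{\rho_0}.$$

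Thus $(\varphi_0,\varphi_1)$ are ordinary Kantorovich potentials for the transport of $\rho_0$ to $\rho_\tau$.

We now use the periodic form of Caffarelli's regularity theory [22]. Between positive densities on the torus, the optimal map is $T=\nabla\zeta$, with $\zeta$ convex and $\zeta-|x|^2/2$ periodic. If both densities are $C^{k,\beta}$, with $k\ge0$ and $0<\beta<1$, then $\zeta\in C^{k+2,\beta'}$ for some $\beta'>0$.

Eq. (7) is an equality at $y=T(x)$ for almost every $x$. Therefore $T(x)=x+\frac\tau2\nabla\varphi_0(x)$, and $\varphi_0$ is as regular as $\zeta$. The same holds for $\varphi_1$, using the inverse map.

The densities in Eq. (13) are positive and Lipschitz, so the potentials gain two derivatives. The densities then inherit these derivatives, and iteration shows that everything is smooth. A similar bootstrap appears in unbalanced optimal transport [23]. Finally, $\det\nabla^2\zeta=\rho_0/(\rho_\tau\circ T)>0$, so $\nabla^2\zeta$ is positive definite.

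The maps $T_t(x)=x+\frac t\tau\big(T(x)-x\big)$ are consequently diffeomorphisms for $0\le t\le\tau$. Define

$$\rho_t=(T_t)_*\rho_0,\qquad \chi_t\big(T_t(x)\big)=\varphi_0(x)+\frac{t}{\tau^2}|T(x)-x|^2. \tag{14}$$

By the method of characteristics, $\chi$ is a smooth solution of $H=0$ with $\chi_0=\varphi_0$ and $\chi_\tau=\varphi_1$. The smooth positive density $\rho_t$ satisfies $\partial_t\rho+\nabla\cdot(\rho v)=0$, with $v=\nabla\chi/2$.

### B. The optimal protocol

We claim that the optimal protocol is

$$\boxed{f_t^*=-\nabla E_t^*,\qquad E_t^*=-\log\rho_t+\big(\alpha-\tfrac12\big)\chi_t.} \tag{15}$$

Write an arbitrary protocol as $f=f^*+\delta$. The drifts in Eq. (10) become

$$a=\nabla\log\rho+v+\delta,\qquad \bar a=\nabla\log\rho-v+\delta.$$

Eq. (2) and the continuity equation give

$$\begin{aligned}\log\frac{dQ}{d\bar Q}&=\log\frac{\rho_0(x_0)}{\rho_\tau(x_\tau)}+\int(\nabla\log\rho+\delta)\circ dx-\int\big[\nabla\!\cdot v+v\cdot(\nabla\log\rho+\delta)\big]dt\\&=\int\delta\circ dx-\int\delta\cdot v\,dt.\end{aligned} \tag{16}$$

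For $\delta=0$ we have $Q=\bar Q$, and Eq. (12) gives $\Sigma_\alpha=J=\mathcal T_\alpha$.

Conversely, an optimal protocol must have $Q=\bar Q$ by Eq. (12). The common marginal $q_t$ then solves both

$$\partial_tq=\nabla^2q-\nabla\cdot(aq)\qquad\text{and}\qquad-\partial_tq=\nabla^2q-\nabla\cdot(\bar aq).$$

Subtracting gives $\partial_tq+\nabla\cdot(qv)=0$, so $q_t=\rho_t$. Averaging Eq. (16) under $Q$ yields

$$0=\iint\rho\,\big(\delta\cdot a+\nabla\!\cdot\delta-\delta\cdot v\big)\,dx\,dt=\iint\rho\,|\delta|^2\,dx\,dt.$$

Hence $\delta=0$, which proves (b). ∎

### C. Structure of the solution

Fix the free additive constant by $A_0=A_1$. The change of variables from $\rho_0$ to $\rho_\tau$ then becomes a single Monge–Ampère equation:

$$\det\big(I+\tfrac\tau2\nabla^2\varphi_0\big)\;p_1\big(x+\tfrac\tau2\nabla\varphi_0\big)=p_0(x)\exp\Big(\varphi_0+\tfrac{(1-\alpha)\tau}{4}|\nabla\varphi_0|^2\Big). \tag{17}$$

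The optimal moment is $\langle e^{-\alpha\sigma}\rangle_P=\langle e^{\alpha\varphi_0}\rangle_{p_0}$. By Eq. (11), $\rho_t$ is the density of the paths that dominate this average. It generally differs from the actual density of the particle.

Eqs. (13) and (15) also give, up to constants,

$$E_0^*=U_0-\tfrac12\varphi_0,\qquad E_\tau^*=U_1+\tfrac12\varphi_1. \tag{18}$$

If either potential is constant, then $T$ is the identity, both potentials are constant, and $p_0=p_1$. In every other case, the optimal energy jumps at both ends. Such jumps were observed numerically in Refs. [8,13].

For $0<\alpha<1$, the Gibbs variational principle bounds $J$ by the following objective for any two densities, with equality at Eq. (13):

$$\mathcal T_\alpha=\min_{\rho_0,\rho_\tau}\Big\{\frac{\mathrm D_{\mathrm{KL}}(\rho_0\Vert p_0)}{\alpha}+\frac{W_2^2(\rho_0,\rho_\tau)}{\tau}+\frac{\mathrm D_{\mathrm{KL}}(\rho_\tau\Vert p_1)}{1-\alpha}\Big\}. \tag{19}$$

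This is a normalized form of the entropy-transport problem of Refs. [24,25], which thus acquires a thermodynamic meaning. The variance problem, $\alpha=2$, lies outside this range.

## III. Transport with loss of mass

In Euclidean space, compactness is lost and tails matter. We prove (c) by constructing nearly optimal protocols that equal $\nabla\log p_0$ outside a bounded region. By time reversal, we may assume $\alpha>0$.

### A. Work moments from lossy flows

For a smooth positive function $m_t(x)$ and a smooth field $v_t(x)$, define

$$\mathcal R=\frac{\partial_tm+\nabla\cdot(mv)}{m}+\alpha|v|^2. \tag{20}$$

Take $f=\nabla\log m+v$ and $\bar a=f+2(\alpha-1)v$. Then

$$(1-2\alpha)f+\bar a=2(1-\alpha)\nabla\log m,\qquad f-\bar a=2(1-\alpha)v,\qquad f+\bar a=2\nabla\log m+2\alpha v.$$

Inserting these relations into Eq. (2) gives

$$\log\frac{G[f]^{1-\alpha}\bar G[f]^\alpha}{\bar G[\bar a]}=(1-\alpha)\Big[\log\frac{m_\tau(x_\tau)}{m_0(x_0)}-\int\mathcal R\,dt\Big].$$

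Consequently,

$$P^{1-\alpha}\bar P^\alpha=\Big[\frac{p_0(x_0)}{m_0(x_0)}\,e^{-\int\mathcal R\,dt}\Big]^{1-\alpha}\big(p_1^\alpha m_\tau^{1-\alpha}\big)(x_\tau)\,\bar G[\bar a]\,\Lambda. \tag{21}$$

Call $(m,v)$ a *lossy flow* if $\mathcal R\le0$ and $m_0\le p_0$. For such a flow, the bracket in Eq. (21) is at least one. If $f$ and $\bar a$ are protocols, integrating over paths gives

$$\Sigma_\alpha\le\frac{1}{\alpha(\alpha-1)}\log\int p_1^\alpha m_\tau^{1-\alpha}\,dx. \tag{22}$$

The inequality is reversed if $\mathcal R\ge0$ and $m_0=p_0$. When $\mathcal R=0$ and $m_0=p_0$, it is an exact representation of the work moment by a flow that loses mass at rate $\alpha|v|^2$.

The drift $\nabla\log p_0$ is nonexplosive, because a complete weighted manifold of finite total weight is stochastically complete [26]. Eq. (22) therefore applies whenever $v$ and $\nabla\log(m/p_0)$ have compact support.

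### B. Conservative forces suffice

Consider a lossy flow with $v=0$ and $m=\varepsilon p_0$ outside a compact set $\mathcal K$, for a constant $\varepsilon>0$. We show that $v$ can be replaced by a compactly supported gradient at arbitrarily small cost. The argument adapts the Allegretto–Piepenbrink principle, which relates nonnegative quadratic forms to positive supersolutions [27].

Put $V=-\alpha\,\partial_t\log m$, which vanishes outside $\mathcal K$. Let $B_r$ be a centered ball with $\mathcal K\subset B_{r-1}$. For $u\in H^1(B_r)$, the inequality $\mathcal R\le0$ and integration by parts give

$$\int mVu^2\ge\int m\big(\alpha^2|v|^2u^2-2\alpha u\,v\cdot\nabla u\big)\ge-\int m|\nabla u|^2.$$

Hence, for any $\kappa>0$,

$$\mathcal E_t[u]:=\int_{B_r}m\big(|\nabla u|^2+(V+\kappa)u^2\big)\ge\kappa\int_{B_r}mu^2. \tag{23}$$

Since $V$ is bounded, this form is coercive. Its unique minimizer $u_t$ with boundary value one solves

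$$\nabla\cdot(m\nabla u)=(V+\kappa)mu$$

and is smooth in $(t,x)$. It is nonnegative because $|u|$ is also a minimizer, and positive by the strong maximum principle.

Comparison with the function $(|x|-r+1)_+$ gives

$$\mathcal E_t[u_t]\le(1+\kappa)\,\varepsilon\int_{|x|>r-1}p_0,$$

which tends to zero as $r\to\infty$. Eq. (23) and interior elliptic estimates then show that $u_t\le1/4$ on $\mathcal K$ for all $t$, once $r$ is large.

Choose a smooth, concave, nondecreasing function $\theta$ that equals the identity on $[0,1/4]$ and is constant on $[1/2,\infty)$. Extend $\tilde u=\theta(u)$ by a constant outside $B_r$. Then

$$\nabla\cdot(m\nabla\tilde u)\le(V+\kappa)m\tilde u.$$

This is an equality where $u\le1/4$. Elsewhere it follows from $V=0$, $\theta''\le0$ and $u\theta'(u)\le\theta(u)$.

Now set $\tilde v=\alpha^{-1}\nabla\log\tilde u$ and $\tilde m=e^{-\kappa t/\alpha}m$. We have

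$$\nabla\cdot(m\tilde v)+\alpha m|\tilde v|^2=\frac{\nabla\cdot(m\nabla\tilde u)}{\alpha\tilde u}\le-\partial_tm+\frac\kappa\alpha m.$$

Thus $(\tilde m,\tilde v)$ is a lossy flow whose force is conservative. The right-hand side of Eq. (22) increases by only $\kappa\tau/\alpha^2$, and $\kappa$ is arbitrary.

### C. Proof of sharpness

We build flows from packets moving in straight lines. Choose finitely many displacements $z_k$ and smooth, compactly supported functions $b_k\ge0$ with $\sum_kb_k\le p_0$. For $0<\varepsilon<1$, set

$$\begin{gathered}n_{k,t}(x)=e^{-\alpha t|z_k|^2/\tau^2}\,b_k(x-tz_k/\tau),\\ m=\varepsilon p_0+(1-\varepsilon)\sum_kn_{k,t},\qquad mv=(1-\varepsilon)\sum_k\frac{z_k}{\tau}\,n_{k,t}.\end{gathered} \tag{24}$$

Each packet loses mass at rate $\alpha|z_k/\tau|^2$, so the Cauchy–Schwarz inequality gives $\mathcal R\le0$. These are lossy flows of the type treated in Sec. III B.

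The terminal profiles $n=\sum_kn_{k,\tau}$ form a convex set $\mathcal N$. We must estimate

$$I_\varepsilon=\inf_{n\in\mathcal N}\frac1{\alpha-1}\int p_1^\alpha\big[\varepsilon p_0+(1-\varepsilon)n\big]^{1-\alpha}.$$

The tail condition makes $I_\varepsilon<\infty$. Since $m_\tau$ has mass at most one, Jensen's inequality gives $I_\varepsilon\ge1/(\alpha-1)$.

For positive numbers $p$ and $m$,

$$\frac{p^\alpha m^{1-\alpha}}{\alpha-1}=\max_{g>0}\Big\{\frac{\alpha}{\alpha-1}\,p\,g^{1-1/\alpha}-gm\Big\}, \tag{25}$$

and the maximum is at $g=(p/m)^\alpha$. We apply this pointwise. Because $m_\tau\ge\varepsilon p_0$, we may restrict to functions with $0\le g\le(p_1/\varepsilon p_0)^\alpha$. By the tail condition, this set is weakly compact in $L^1(p_0)$.

The resulting functional is affine in $n$ and continuous for the norm $\sup|n/p_0|$. It is concave in $g$ and upper semicontinuous by Fatou's lemma, hence weakly upper semicontinuous. Sion's minimax theorem [28] allows us to exchange the infimum and the maximum. (If $\alpha<1$, the value $-\infty$ can occur, and we apply the theorem to the arctangent of the functional.) There is therefore a function $g$ such that

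$$I_\varepsilon=\frac{\alpha}{\alpha-1}A_1-\varepsilon\int gp_0-(1-\varepsilon)\sup_{n\in\mathcal N}\int gn,\qquad A_1=\int p_1g^{1-1/\alpha}. \tag{26}$$

The bounds on $I_\varepsilon$ and on $g$ show that $g$ is not almost everywhere zero, that $0<A_1<\infty$, and that the supremum is finite.

Next, define

$$\hat g(x)=\sup_{z\in\mathbb Q^d}e^{-\alpha|z|^2/\tau}g(x+z),\qquad A_0=\int\hat g\,p_0.$$

Given finitely many displacements, partition a large ball according to which displacement gives the largest value. Take $b_k$ to be $p_0$ times the mollified indicator of the $k$th part. Removing the mollification, and then enlarging the ball and the set of displacements, shows that

$$0<A_0\le\sup_{n\in\mathcal N}\int gn<\infty.$$

Mollify the inequality $\hat g(x)\ge e^{-\alpha|z|^2/\tau}g(x+z)$. By continuity, the mollified inequality extends from rational to real $z$. Removing the mollification gives

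$$\hat g(x)\ge e^{-\alpha|x-y|^2/\tau}g(y)$$

whenever $x$ and $y$ are Lebesgue points of $\hat g$ and $g$. Set $\hat g=\infty$ and $g=0$ on the respective exceptional null sets.

The pair $(\varphi_0,\varphi_1)=\alpha^{-1}(\log\hat g,\log g)$ is now feasible, and its normalizers are $A_0$ and $A_1$. Property 2 of Sec. I B gives $J\le\mathcal T_\alpha$. Using Eq. (26) and then Eq. (25),

$$I_\varepsilon\le\frac{\alpha A_1}{\alpha-1}-(1-\varepsilon)A_0\le\frac{A_1^\alpha\,[(1-\varepsilon)A_0]^{1-\alpha}}{\alpha-1}\le\frac{(1-\varepsilon)^{1-\alpha}e^{\alpha(\alpha-1)\mathcal T_\alpha}}{\alpha-1}.$$

By Eq. (22) and Sec. III B, the infimum of $\Sigma_\alpha$ over conservative protocols is at most $\mathcal T_\alpha-\alpha^{-1}\log(1-\varepsilon)$. Letting $\varepsilon\to0$ and using (a) proves (c). ∎

## IV. Applications

### A. Example: Gaussian endpoints

Let $p_i$ be Gaussian with mean $\mu_i$ and covariance $S_i$. We take $\alpha>0$ with $\alpha\ne1$, and impose no tail condition. Related Gaussian formulas for entropy-transport problems appear in Ref. [29]. Define

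$$\begin{gathered}\Gamma=\alpha S_0+(1-\alpha)S_1+\tfrac\tau2I,\qquad K_i=\tfrac\tau2S_i^{-1},\qquad B=K_0+\alpha I,\\ M=B^{1/2}\big[K_1+(1-\alpha)(I+\alpha K_0^{-1})^{-1}\big]B^{1/2}.\end{gathered} \tag{27}$$

For $\alpha<1$, both $M$ and $\Gamma$ are positive definite. For $\alpha>1$, matrix inversion shows that $M\succ0$ exactly when $\Gamma\succ0$.

Suppose that $\Gamma\succ0$. Let $X\succ0$ solve $X^2+X=M$, and put

$$L=B^{1/2}(X+\alpha I)^{-1}B^{1/2},\qquad \gamma=\Gamma^{-1}(\mu_1-\mu_0),$$

$$\bar x=\mu_0+\alpha S_0\gamma,\qquad \bar y=\mu_1+(\alpha-1)S_1\gamma.$$

Then $\bar y-\bar x=\tau\gamma/2$. With $\xi=x-\bar x$ and $\xi'=y-\bar y$, consider

$$\varphi_0=\gamma\cdot\xi+\frac{\xi^{\mathsf T}(L-I)\xi}{\tau},\qquad \varphi_1=\frac{\tau|\gamma|^2}{4}+\gamma\cdot\xi'+\frac{\xi'^{\mathsf T}(I-L^{-1})\xi'}{\tau}. \tag{28}$$

The slack in Eq. (7) is $|L^{1/2}\xi-L^{-1/2}\xi'|^2/\tau$. The pair is therefore feasible, with equality along the map $T(x)=\bar y+L(x-\bar x)$.

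The tilted densities in Eq. (13) are Gaussian with means $\bar x$ and $\bar y$. Their precision matrices, multiplied by $\tau/2$, are

$$B-\alpha L=B^{1/2}X(X+\alpha I)^{-1}B^{1/2}\succ0$$

and

$$K_1+(1-\alpha)(I-L^{-1})=L^{-1}(B-\alpha L)L^{-1}.$$

The last equality is $X^2+X=M$ after conjugation by $B^{1/2}$. Thus $T$ maps $\rho_0$ to $\rho_\tau$.

Eq. (15) now defines a time-dependent quadratic potential. All drifts are affine, hence nonexplosive, so Eqs. (11) and (16) apply and give $\Sigma_\alpha=J$. Since $J\le\mathcal T_\alpha\le\Sigma_\alpha$, this protocol is optimal among all forces, including nonlinear ones. Evaluating the Gaussian integrals gives

$$\mathcal T_\alpha=\frac12(\mu_1-\mu_0)^{\mathsf T}\Gamma^{-1}(\mu_1-\mu_0)+\frac{1}{2\alpha(\alpha-1)}\log\frac{(\det K_0)^{1-\alpha}(\det K_1)^\alpha(\det L)^{2\alpha-1}}{\det X}. \tag{29}$$

Now suppose that $\alpha>1$ and $e^{\mathsf T}\Gamma e\le0$ for some unit vector $e$. Restricting Eq. (9) to functions of $e\cdot x$ bounds $\mathcal T_\alpha$ from below by the value for the one-dimensional marginals. For those marginals, $X\to0$ and Eq. (29) diverges as the duration decreases to the value at which $\Gamma=0$. That value is at least $\tau$, so monotonicity in the duration gives $\mathcal T_\alpha=\infty$.

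In particular, *a protocol with finite weight variance exists if and only if*

$$\tau>\tau_c:=2\,\lambda_{\max}(S_1-2S_0). \tag{30}$$

### B. Minimal work versus minimal variance

The two objectives can differ by an infinite amount. Take $d=1$, zero means and $S_1>2S_0$, so that $\tau_c>0$. The protocol of minimal mean work [3] is $f_t=-k_tx$, where

$$k_t=\frac{1}{S_0\ell_t^2}-\frac{\dot\ell_t}{\ell_t},\qquad \ell_t=1+(L_*-1)\frac t\tau,$$

and $L_*>0$ solves $(K_1+1)L_*^2-L_*-K_0=0$.

We apply Eq. (21) with $\alpha=2$ and the trial function $m_t=c_te^{-x^2/2s_t}$, starting from $m_0=p_0$. Put $h_t=1-k_ts_t$, so that $v=h_tx/s_t$, and choose $\dot c_t/c_t=-h_t/s_t$. Then

$$\mathcal R=\frac{x^2}{2s_t^2}\Big[\dot s_t-\tfrac14+4\big(h_t-\tfrac14\big)^2\Big]. \tag{31}$$

Initially, $h_0=S_0(L_*-1)/\tau$. At $\tau=\tau_c$, the equality $h_0=1/4$ would require $L_*=\lambda:=S_1/(2S_0)$. But there $K_0=2\lambda-2$ and $K_1=1-1/\lambda$, so the quadratic defining $L_*$ takes the value $2(\lambda-1)^2>0$ at $\lambda$. Hence $h_0\ne1/4$.

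By continuity, there are $0<t_*<\tau_c$ and $0<\nu<1/4$ such that $4(\frac34-k_ts)^2\ge\nu$ whenever $t$, $|s-S_0|$ and $|\tau-\tau_c|$ are all at most $t_*$. Choose

$$s_t=S_0+\frac t4-\epsilon(t),$$

where $\epsilon$ is smooth, $\epsilon(0)=0$, $0\le\dot\epsilon\le\nu$, and $\epsilon(t)=\epsilon_*>0$ for $t\ge t_*$.

For $\tau_c<\tau\le\tau_c+4\epsilon_*$, we then have $\mathcal R\ge0$ and $s_\tau\le S_1/2$. The reversed form of Eq. (22) gives

$$\langle e^{-2\sigma}\rangle_P\ge\int\frac{p_1^2}{m_\tau}\,dx=\infty.$$

Throughout this interval of durations, the protocol of minimal work has infinite weight variance, whereas Eq. (15) has finite weight variance.

### C. The cost of annealed importance sampling

On a torus of diameter $\Delta$,

$$\Big|\mathcal T_2-\frac{W_2^2(p_0,p_1)}{\tau}\Big|\le\frac{\Delta^4}{4\tau^2}. \tag{32}$$

For the lower bound, insert the Kantorovich potentials of $(p_0,p_1)$ into $J$. They can be chosen with oscillation at most $\Delta^2/\tau$. Apply Jensen's inequality to $A_1$ and Hoeffding's lemma to $A_0$.

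For the upper bound, average the exponential of Eq. (7) over an optimal coupling. The Cauchy–Schwarz inequality gives $J\le\frac12\log\langle e^{2|x-y|^2/\tau}\rangle$, and Hoeffding's lemma applies again. The least weight variance is therefore $2W_2^2/\tau+O(\tau^{-2})$.

In $\mathbb R^d$, take the standard Gaussian as $p_0$ and any target with a finite second moment. Then every protocol, in every dimension, satisfies

$$\operatorname{Var}_P\big[e^{-\sigma}\big]\ge\exp\Big(\frac{2W_2^2(p_0,p_1)}{\tau+4}\Big)-1. \tag{33}$$

To see this, let $(\psi_0,\psi_1)$ be bounded, continuous and feasible for the duration $\tau+4$. Put

$$\varphi_0(x)=\inf_z\big[\psi_0(z)+|x-z|^2/4\big],\qquad \varphi_1=\psi_1.$$

This pair is feasible for $\tau$, because $|z-y|^2/(\tau+4)\le|z-x|^2/4+|x-y|^2/\tau$.

The dual form of Talagrand's Gaussian inequality [30] states that, for bounded $F$,

$$\Big\langle\exp\inf_z\big[F(z)+|x-z|^2/2\big]\Big\rangle_{p_0}\le e^{\langle F\rangle_{p_0}}.$$

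With $F=2\psi_0$, this gives $\frac12\log A_0\le\langle\psi_0\rangle_{p_0}$. Jensen's inequality gives $\log A_1\ge\langle\psi_1\rangle_{p_1}$. Kantorovich duality then yields $\mathcal T_2\ge W_2^2/(\tau+4)$, which proves Eq. (33).

Ref. [12] shows that one run of duration $32\mathcal A/\varepsilon^2$ estimates $Z_1/Z_0$ to relative error $\varepsilon$ with probability $3/4$, where $\mathcal A\ge W_2^2$ is the action of the annealing path. Eq. (33) gives a converse for the mean-square criterion. Whatever path is used, one run can achieve relative mean-square error $\varepsilon^2$ only if

$$\tau+4\ge\frac{2W_2^2}{\log(1+\varepsilon^2)}.$$

### D. Generalizations and open questions

The lower bound applies to any restricted family of potentials, but attaining it generally requires full control of the energy landscape. Computing the optimal protocol requires solving Eq. (17), and we make no claim about the cost of doing so in high dimension.

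The theorem concerns weights for which the forward and reverse processes share one force, as in the Jarzynski equality and continuous-time Langevin AIS. Escorted methods [31] and the controlled samplers of Ref. [5] use different weights and can in principle reach zero variance.

In $\mathbb R^d$, sharpness remains open for non-Gaussian endpoints that violate the tail condition. Underdamped dynamics and the finite Markov chains of Ref. [13] are also open. In those settings the path weights differ from Eq. (2), on which the cancellation in Eq. (11) relies.

## Table of notation

| Symbol | Meaning | Section |
|---|---|---|
| $p_0,\ p_1$ | Initial and target equilibrium densities | I A |
| $f_t,\ E_t$ | Force and, if conservative, its energy | I A |
| $G,\ \bar G$ | Forward and reverse Girsanov weights | I A |
| $P,\ \bar P$ | Forward and reverse path ensembles | I A |
| $\sigma,\ \Sigma_\alpha$ | Dissipated work and dissipation of order $\alpha$ | I A |
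| $J,\ \mathcal T_\alpha$ | Dual functional and its supremum | I B |
| $\chi_t,\ H$ | Tilting potential and its Hamilton–Jacobi residual | I C |
| $Q,\ \bar Q$ | Tilted path ensembles | I C |
| $\rho_t,\ T$ | Interpolation and transport map between tilted endpoints | II A |
| $m_t,\ \mathcal R$ | Density of a lossy flow and its residual | III A |
| $\tau_c$ | Critical duration for finite variance | IV A |
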